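\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}

\title{On the size of equidistant subspace codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-dimensional vector spaces over $\F_q$ can pairwise meet in exactly one dimension without forming a sunflower? The known constructions have about $q^k$ members, while the known upper bounds are about $q^{2k}$. We show that for $q=2$ the answer is $(1+o(1))4^{k-1}$. For every $q$, we also improve both the upper bound (for large $k$) and the lower bound (for infinitely many $k$).
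\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring phenomenon in extremal set theory is that a large family with constant pairwise intersections has to be trivial. A hypergraph is \emph{$\lambda$-intersecting} if any two of its edges have exactly $\lambda$ common vertices. Deza~\cite{Deza} proved that a $\lambda$-intersecting uniform hypergraph is a sunflower once its size exceeds a quadratic function of the uniformity, and projective planes show that a quadratic function is needed.

This paper concerns the same problem for vector spaces. For $1\le t<k$, a \emph{$(k,t)$-code} over $\F_q$ is a family of $k$-dimensional subspaces, called \emph{codewords}, of a finite-dimensional $\F_q$-vector space, any two of which meet in a subspace of dimension exactly $t$. These are the equidistant codes in the subspace metric of network coding~\cite{KK}. A $(k,t)$-code is a \emph{sunflower} if some $t$-dimensional subspace lies in every codeword. Sunflowers can be arbitrarily large. We write $S_q(k,t)$ for the maximum size of a $(k,t)$-code over $\F_q$ that is not a sunflower, with no restriction on the ambient dimension.

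A \emph{point} is a $1$-dimensional subspace, so a space of dimension $j$ has
\[
\theta_j:=\frac{q^j-1}{q-1}
\]
points. Identifying each codeword with its set of points turns a $(k,t)$-code into a $\theta_t$-intersecting $\theta_k$-uniform hypergraph. Deza's theorem then gives what is known as the \emph{sunflower bound}.

\begin{theorem}[Deza~\cite{Deza}; see Etzion and Raviv~\cite{ER}]\label{thm:sunflower}
For all $q$ and $1\le t<k$,
\[
S_q(k,t)\le(\theta_k-\theta_t)^2+(\theta_k-\theta_t)+1.
\]
\end{theorem}

This argument makes no use of the linear structure, and the bound has generally been regarded as far too large. Etzion and Raviv~\cite{ER} used the Pl\"ucker embedding to construct $(k,1)$-codes of size $\theta_{k+1}$ that are not sunflowers. They also recorded the following conjecture, which they attribute to Deza.

\begin{conjecture}[see \cite{ER}]\label{conj:deza}
For all $q$ and $1\le t<k$, we have $S_q(k,t)\le\theta_{k+1}$.
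\end{conjecture}

The conjecture has a small exception: a computer search in~\cite{ER} found a binary $(3,1)$-code with $16$ codewords, and Bartoli and Pavese~\cite{BP} classified the largest $(3,1)$-codes in $\F_2^6$. However, we know of no earlier construction that exceeds $\theta_{k+1}$ by an unbounded factor. In the other direction, Bartoli, Riet, Storme and Vandendriessche~\cite{BRSV} improved the lower-order terms of Theorem~\ref{thm:sunflower} for $t=1$. The strongest upper bound that we are aware of gains a constant factor over large fields.

\begin{theorem}[Blokhuis, De Boeck and D'haeseleer~\cite{BDD}]\label{thm:bdd}
For $q\ge9$ and $k\ge4$,
\[
S_q(k,1)\le\big(2q^{-1/6}+4q^{-1/3}-5q^{-1/2}\big)\theta_k^2 .
\]
\end{theorem}

Thus, for fixed $q$, even the exponential growth rate of $S_q(k,1)$ was only known to lie between $q$ and $q^2$. Our main result determines $S_2(k,1)$ asymptotically. It shows that over the binary field the sunflower bound has the correct order of magnitude, and is too large by a factor of $4+o(1)$.

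\begin{theorem}\label{thm:binary}
For all $k\ge2$,
\[
4^{k-1}+2^{k-1}\le S_2(k,1)\le(1+o_k(1))4^{k-1}.
\]
\end{theorem}

The upper bound is a special case of the next theorem. For large $k$, it improves Theorem~\ref{thm:sunflower} by a factor of about $q^2\theta_t$, and it replaces the coefficient in Theorem~\ref{thm:bdd} by $q^{-2}+o(1)$.

\begin{theorem}\label{thm:upper}
Fix a prime power $q$ and an integer $t\ge1$. Then
\[
S_q(k,t)\le(1+o_k(1))\frac{\theta_{k-1}^2}{\theta_t}.
\]
Moreover, $S_2(k,t)\ge4^{k-t}$ for all $k>t$, so $S_2(k,t)=\Theta(4^k)$ for every fixed $t$.
\end{theorem}

For $q\ge3$ we do not determine the growth rate. We do show that Conjecture~\ref{conj:deza} fails by an unbounded factor over every finite field.

\begin{theorem}\label{thm:all-q}
If $k-1$ is a prime, then for every prime power $q$,
\[
S_q(k,1)\ge(k-1)\theta_{k-1}.
\]
In particular, $\limsup_{k\to\infty}S_q(k,1)/\theta_{k+1}=\infty$.
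\end{theorem}

Our approach comes from the work of Cambie, Kim, Lee, Liu and Tran~\cite{CKLLT} on the number of vertices of $\lambda$-intersecting hypergraphs. Their main idea is to set aside the vertices that lie in almost every edge, fix a degree threshold, and study the traces of the edges on the remaining vertices above this threshold. There are few such vertices, and they carry almost all of the intersections. We show that, in a code that is too large, each trace is too big to fit into a hyperplane of its codeword. This forces almost the whole code into a space of dimension $2k+O(1)$, where a divisibility argument gives a contradiction. Our binary construction also has a model in~\cite{CKLLT}, where an affine plane is made intersecting by giving pairs of parallel lines new common vertices.

\section{Codes from affine planes and from norms}\label{sec:constructions}

We begin with the lower bounds. In the Bruck--Bose representation~\cite{BB} of an affine plane, the lines become subspaces and non-parallel lines meet in one point, but parallel lines share a large subspace at infinity. In characteristic $2$, the function $xy$ is $\F_2$-affine along every line. Appending it as a coordinate separates parallel lines, and reducing it modulo $\F_2$ leaves each parallel pair with exactly one common point.

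\begin{proposition}\label{prop:binary}
For all $1\le t<k$, there is a binary $(k,t)$-code of size $4^{k-t}+2^{k-t}$ that is not a sunflower.
\end{proposition}

\begin{proof}
Adding a common direct summand of dimension $t-1$ to all codewords turns a $(k-t+1,1)$-code into a $(k,t)$-code, and does not create a sunflower. So we may assume that $t=1$.

Let $F$ be the field with $2^{k-1}$ elements, and write $[z]$ for the class of $z\in F$ in the additive quotient $F/\F_2$. Define
\[
\varphi\colon F^2\to\F_2\oplus F\oplus F\oplus(F/\F_2),\qquad\varphi(x,y)=(1,x,y,[xy]).
\]
Fix one direction vector $(u,v)$ for each parallel class of the affine plane $F^2$. A line $L$ in this class has an equation $vx+uy=c_L$, and different lines of the class have different constants $c_L$. For $(x,y)\in L$ and $s\in F$, we have
\[
\varphi(x+su,y+sv)=\varphi(x,y)+\psi_L(s),\qquad\text{where }\psi_L(s):=(0,su,sv,[c_Ls+uvs^2]).
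\]
The map $\psi_L$ is injective and $\F_2$-linear. Hence $\varphi(L)$ is a coset of the $(k-1)$-dimensional space $D_L:=\psi_L(F)$, and $V_L:=D_L\cup\varphi(L)$ is a space of dimension $k$. The first coordinate is $0$ on $D_L$ and $1$ on $\varphi(L)$, and $\varphi$ is injective. Therefore, for distinct lines $L$ and $L'$,
\[
V_L\cap V_{L'}=(D_L\cap D_{L'})\cup\varphi(L\cap L').
\]

If $L$ and $L'$ are not parallel, then $|L\cap L'|=1$, and the two middle coordinates show that $D_L\cap D_{L'}=\{0\}$. If they are parallel, then $L\cap L'=\varnothing$, and $\psi_L(s)=\psi_{L'}(s')$ holds exactly when $s=s'$ and $(c_L+c_{L'})s\in\F_2$. As $c_L\ne c_{L'}$, the last condition has exactly one non-zero solution. In both cases $\dim(V_L\cap V_{L'})=1$.

The plane has $4^{k-1}+2^{k-1}$ lines. The three sides of a triangle give codewords with three different pairwise intersections, so the code is not a sunflower.
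\end{proof}

Over an arbitrary field, we take several families of pairwise disjoint subspaces and give each family one new common point.

\begin{proof}[Proof of Theorem~\ref{thm:all-q}]
Let $r=k-1$ and $F=\F_{q^r}$. Let $N\le F^*$ be the subgroup of order $\theta_r$, which consists of the elements of norm $1$ over $\F_q$. For $0\le i<r$ and $u\in N$, define the $r$-dimensional $\F_q$-space
\[
U_{i,u}:=\{(x,ux^{q^i}):x\in F\}\subseteq F^2.
\]
Clearly $U_{i,u}\cap U_{i,u'}=\{0\}$ for $u\ne u'$.

Now let $i>i'$, and put $j=i-i'$. After the substitution $z=x^{q^{i'}}$, the non-zero vectors of $U_{i,u}\cap U_{i',u'}$ correspond to the solutions of $z^{q^j-1}=u'/u$. Since $r$ is prime, we have $\gcd(q^j-1,q^r-1)=q-1$. So the endomorphism $z\mapsto z^{q^j-1}$ of $F^*$ has kernel $\F_q^*$ and image $N$. There are thus exactly $q-1$ solutions, and the intersection has dimension $1$.

Let $e_0,\dots,e_{r-1}$ be a basis of $\F_q^r$. It follows that the spaces $U_{i,u}\oplus\langle e_i\rangle\subseteq F^2\oplus\F_q^r$ form a $(k,1)$-code of size $r\theta_r$. Two codewords with the same index $i$ meet in $\langle e_i\rangle$, so this code is not a sunflower. Finally, $\theta_{k+1}=q^2\theta_{k-1}+q+1$, which gives the second assertion.
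\end{proof}

\section{Codes in a small ambient space}\label{sec:small-space}

The code in Proposition~\ref{prop:binary} with $t=1$ lies in a space of dimension $3k-3$. In this section, we show that a code with $\Omega(q^{2k})$ codewords cannot lie in a space of dimension $2k+O(1)$. The argument is in the spirit of the $p$-rank bounds of Blokhuis and Moorhouse~\cite{BM}, and of the computation of invariant factors of point-subspace incidence matrices by Chandler, Sin and Xiang~\cite{CSX}. We give a direct proof.

\begin{lemma}\label{lem:small-space}
Fix $q$, $t$ and an integer $c\ge0$. Every $(k,t)$-code in an $\F_q$-space of dimension at most $2k+c$ has $O(q^{2k}/\sqrt k)$ codewords.
\end{lemma}

\begin{proof}
We may assume that the ambient space has dimension exactly $2k+c$. Write $q=p^e$ with $p$ prime, and put
\[
N=e(2k+c),\qquad K=ek,\qquad T=et.
\]
We regard the ambient space as a multiplicatively written elementary abelian $p$-group $G$ with basis $g_1,\dots,g_N$. The $m$ codewords are subgroups of order $p^K$, and any two of them meet in a subgroup of order $p^T$.

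Let $y_i=g_i-1\in\Z[G]$. The monomials $y^a=y_1^{a_1}\cdots y_N^{a_N}$ with $a\in\{0,\dots,p-1\}^N$ form a $\Z$-basis of $\Z[G]$. Write $|a|=\sum_ia_i$. Let $L_d$ be the additive group generated by all $p^jy^a$ with $j\ge0$ and $j(p-1)+|a|\ge d$. For a codeword $B$, put $\sigma_B=\sum_{g\in B}g$.

\begin{claim}\label{clm:filtration}
The following hold.
\begin{enumerate}
\item[(i)] $L_dL_{d'}\subseteq L_{d+d'}$ for all $d,d'\ge0$.
\item[(ii)] $\sigma_B\in L_{K(p-1)}$ for every codeword $B$.
\item[(iii)] If $f\in L_d$ and $|a|<d-T(p-1)$, then $p^{T+1}$ divides the coefficient of $y^a$ in $f$.
\end{enumerate}
\end{claim}

\begin{claimproof}
A product of two monomials is rewritten in the basis by means of the relations $y_i^p=-\sum_{s=1}^{p-1}\binom psy_i^s$. Each use of a relation lowers the degree by at most $p-1$ and produces a factor $p$. This proves (i).

For $g\in G$, the element $g-1$ has no constant term in our basis, so it lies in $L_1$. Since $p\in L_{p-1}$, part (i) gives
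\[
1+g+\dots+g^{p-1}=\sum_{s=1}^p\binom ps(g-1)^{s-1}\in L_{p-1}.
\]
The element $\sigma_B$ is the product of these sums over a basis of $B$, which proves (ii).

For (iii), the inequality $j(p-1)+|a|\ge d$ forces $j>T$.
\end{claimproof}

Let $\alpha=(K-T)(p-1)$ and $\omega=(N-K+T)(p-1)$. Split $\sigma_B=\sigma_B^-+\sigma_B^0+\sigma_B^+$ into the terms with $|a|<\alpha$, with $\alpha\le|a|\le\omega$, and with $|a|>\omega$, respectively. By (ii) and (iii), $\sigma_B^-$ is divisible by $p^{T+1}$. For every codeword $C$, parts (i) and (ii) give
\[
\sigma_B^+\sigma_C\in L_{\omega+1+K(p-1)}=L_{(N+T)(p-1)+1}.
\]
Every basis monomial has $|a|\le N(p-1)$, so this product is divisible by $p^{T+1}$ as well, by (iii). Hence
\begin{equation}\label{eq:middle}
\sigma_B\sigma_C\equiv\sigma_B^0\sigma_C\pmod{p^{T+1}}.
\end{equation}

Let $\tau(f)$ be the coefficient of the identity element of $G$ in $f\in\Z[G]$. Consider the $m\times m$ matrix $M$ over $\Z/p^{T+1}\Z$ with entries $\tau(\sigma_B\sigma_C)$. By \eqref{eq:middle}, each row of $M$ is an integer combination of the vectors $(\tau(y^a\sigma_C))_C$ with $\alpha\le|a|\le\omega$. Let $R$ be the number of such exponents $a$. A subgroup of an abelian group with $R$ generators also has $R$ generators. So the group generated by the rows of $M$ can be generated by $R$ elements.

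On the other hand, $\tau(\sigma_B\sigma_C)$ is the order of $B\cap C$. As $K>T$, we have $M=p^T(J-I)$, where $J$ is the all-ones matrix. The rank of $J-I$ over $\F_p$ is at least $m-1$, so the rows of $M$ generate an elementary abelian group of rank at least $m-1$. Thus $m\le R+1$.

Finally, $\omega-\alpha=e(c+2t)(p-1)$ is bounded. By the local limit theorem, each value of $|a|$ is attained by $O(p^N/\sqrt N)$ exponents. Hence $R=O(q^{2k}/\sqrt k)$.
\end{proof}

\section{Codes with bounded maximum degree}\label{sec:bounded-degree}

From now on, we identify a subspace with its set of points, so that $|B\cap S|$ counts points. The \emph{degree} $d(x)$ of a point $x$ is the number of codewords containing it. For a code with $m$ codewords and a set $S$ of points, we write
\[
\rho(S):=\frac1m\sum_{x\in S}d(x)
\]
for the average size of the trace of a codeword on $S$. The following standard eigenvalue estimate shows that most traces have about this size.

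\begin{lemma}\label{lem:variance}
For every $(k,t)$-code $\calC$ and every set $S$ of points,
\[
\sum_{B\in\calC}\big(|B\cap S|-\rho(S)\big)^2\le\theta_k|S|.
\]
\end{lemma}

\begin{proof}
Let $X$ be the incidence matrix of codewords against points, so that $XX^{\top}=\theta_tJ+(\theta_k-\theta_t)I$. The vector $u=X\mathbf 1_S-\rho(S)\mathbf 1$ is orthogonal to $\mathbf 1$. Thus $\|X^{\top}u\|^2\le\theta_k\|u\|^2$, and
\[
\|u\|^2=\langle u,X\mathbf 1_S\rangle=\langle X^{\top}u,\mathbf 1_S\rangle\le\sqrt{\theta_k|S|}\,\|u\|.\qedhere
\]
\end{proof}

We now prove the upper bound for codes in which no point has very large degree. This is the main step towards Theorem~\ref{thm:upper}. Spans of two codewords, which appear in Claim~\ref{clm:start}, were also used in~\cite{BDD}.

\begin{proposition}\label{prop:bounded-degree}
Fix $q$, $t$ and $\Delta>0$. Every $(k,t)$-code over $\F_q$ with maximum degree at most $\Delta\theta_k$ has at most $(1+o_k(1))\theta_{k-1}^2/\theta_t$ codewords.
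\end{proposition}

\begin{proof}
Put $n=\theta_k$ and $\lambda=\theta_t$, and note that $\theta_{k-1}=(n-1)/q$. Fix $\eta>0$, let $k$ be large, and suppose for a contradiction that such a code $\calC$ has size $m$ with
\begin{equation}\label{eq:large}
\lambda m\ge(1/q+3\eta)^2n^2.
\end{equation}
All implicit constants may depend on $q$, $t$, $\Delta$ and $\eta$. For any codeword $B$ we have $\lambda(m-1)=\sum_{x\in B}(d(x)-1)\le\Delta n^2$. Hence $m=\Theta(n^2)$.

Let $\varepsilon=\eta^2/(\lambda+1)$. Call a point \emph{rich} if its degree is at least $\varepsilon n$, and let $P$ be the set of rich points. The degrees sum to $mn$, so
\begin{equation}\label{eq:rich}
|P|\le m/\varepsilon=O(n^2)\qquad\text{and}\qquad\sum_{x\notin P}d(x)^2\le\varepsilon n^2m.
\end{equation}
By Lemma~\ref{lem:variance}, for each constant $\xi>0$ and each $S\subseteq P$,
\begin{equation}\label{eq:typical}
\big||B\cap S|-\rho(S)\big|<\xi n\quad\text{for all but $O(n)$ codewords $B$},
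\end{equation}
where the implicit constant depends on $\xi$ but not on $S$.

We first show that the average trace on $P$ is larger than a hyperplane of a codeword.

\begin{claim}\label{clm:trace}
$\rho(P)\ge(1/q+2\eta)n$.
\end{claim}

\begin{claimproof}
Let $Y$ be the incidence matrix of codewords against rich points, and let $\Pi=I-J/m$ be the orthogonal projection onto $\mathbf 1^{\perp}$. Since $\Pi J=0$, the Frobenius norm satisfies
\begin{equation}\label{eq:frobenius}
\|Y^{\top}\Pi Y\|_F^2=\|\Pi YY^{\top}\Pi\|_F^2\le\|YY^{\top}-\lambda J\|_F^2.
\end{equation}
The diagonal entry of $Y^{\top}\Pi Y$ at $x$ is $d(x)-d(x)^2/m=(1-O(1/n))d(x)$. Also, the sum of $d(x)^2$ over all points equals $\sum_{B,C}|B\cap C|\ge\lambda m^2$. By \eqref{eq:rich}, the left side of \eqref{eq:frobenius} is therefore at least
\[
(1-O(1/n))(\lambda m^2-\varepsilon n^2m)=m\big(\lambda m-\varepsilon n^2-O(n)\big).
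\]

For $B\ne C$, the $(B,C)$ entry of $\lambda J-YY^{\top}$ counts the points of $B\cap C$ outside $P$, so it lies between $0$ and $\lambda$. Hence the off-diagonal entries contribute at most $\lambda\sum_{x\notin P}d(x)^2\le\lambda\varepsilon n^2m$ to the right side of \eqref{eq:frobenius}. By Lemma~\ref{lem:variance}, the diagonal entries contribute
\[
\sum_B\big(|B\cap P|-\lambda\big)^2\le m(\rho(P)-\lambda)^2+n|P|\le m\big(\rho(P)^2+O(n)\big).
\]
Together, these estimates give $\rho(P)^2\ge\lambda m-\eta^2n^2-O(n)$. The claim now follows from \eqref{eq:large}, since $(1/q+3\eta)^2-\eta^2>(1/q+2\eta)^2$.
\end{claimproof}

Traces of this size contain many collinear triples, and this yields a small subspace with many rich points.

\begin{claim}\label{clm:start}
There are a constant $\gamma>0$ and a subspace $W_0$ of dimension at most $2k$ with $\rho(P\cap W_0)\ge\gamma n$.
\end{claim}

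\begin{claimproof}
Call an ordered pair $(x,y)$ of distinct rich points \emph{good} if the projective line through them contains a third rich point. By Claim~\ref{clm:trace} and \eqref{eq:typical}, all but $O(n)$ codewords $B$ contain at least $(1/q+\eta)n$ rich points. Consider such a $B$ and a rich point $x\in B$. The other points of $B$ are partitioned by the $\theta_{k-1}<n/q$ lines of $B$ through $x$. Each of these lines contains at most one rich point $y\ne x$ for which $(x,y)$ is not good. So $(x,y)$ is good for at least $\eta n-1$ points $y\in B$.

Let $d(x,y)$ be the number of codewords containing both $x$ and $y$. We have just shown that $\sum_{(x,y)\text{ good}}d(x,y)=\Omega(n^4)$. On the other hand,
\[
\sum_{x\ne y}d(x,y)^2\le\sum_{B,C}|B\cap C|^2\le mn^2+m^2\lambda^2=O(n^4).
\]
By the Cauchy--Schwarz inequality, there are $\Omega(n^4)$ good pairs.

Rich points have degree at least $\varepsilon n$. So there are $\Omega(n^6)$ quadruples $(A,B,x,y)$ with $A,B\in\calC$, $x\in A$, $y\in B$ and $(x,y)$ good. At most $mn^2=O(n^4)$ of them have $A=B$. As $m^2=O(n^4)$, there are distinct codewords $A$ and $B$ such that $A\times B$ contains $\Omega(n^2)$ good pairs.

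Let $W_0=A+B$. For each of these pairs $(x,y)$, choose a third rich point on the line through $x$ and $y$; it lies in $W_0$. A vector spanning this point can be written as $a+b$, where $a$ spans $x$ and $b$ spans $y$. Every vector of $W_0$ has exactly $q^t$ representations as $a+b$ with $a\in A$ and $b\in B$. So each point is chosen at most $q^t$ times. Thus $|P\cap W_0|=\Omega(n^2)$, and $\rho(P\cap W_0)\ge|P\cap W_0|\,\varepsilon n/m=\Omega(n)$.
\end{claimproof}

Next, we enlarge this subspace one dimension at a time. Let $\beta=\gamma\eta/8$.

\begin{claim}\label{clm:increment}
If $W\supseteq W_0$ is a subspace with $\rho(P\setminus W)\ge\eta n$, then there is a subspace $Z\supset W$ with $\dim Z=\dim W+1$ and $\rho(P\cap Z)\ge\rho(P\cap W)+\beta n$.
\end{claim}

\begin{claimproof}
As $Z$ runs over the subspaces containing $W$ as a hyperplane, the sets $S_Z:=(P\cap Z)\setminus W$ partition $P\setminus W$. Suppose that $\rho(S_Z)<\beta n$ for every $Z$.

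By \eqref{eq:typical}, all but $O(n)$ codewords $B$ have at least $\gamma n/2$ rich points in $W$ and at least $\eta n/2$ rich points outside $W$. Fix such a $B$, and let $\ell$ be the codimension of $B\cap W$ in $B$. Then $\gamma n/2\le\theta_{k-\ell}\le n/q^{\ell}$. The set $S_Z$ can meet $B$ only if $Z/W$ is a point of $(B+W)/W$, and this leaves $\theta_\ell\le q^\ell\le2/\gamma$ choices of $Z$. So one of them satisfies $|B\cap S_Z|\ge\gamma\eta n/4=2\beta n$.

Summing over these codewords and applying Lemma~\ref{lem:variance} to each $S_Z$, we obtain
\[
(m-O(n))\beta^2n^2\le\sum_Z\sum_B\big(|B\cap S_Z|-\rho(S_Z)\big)^2\le n|P|=O(n^3).
\]
This is impossible, as $m=\Theta(n^2)$.
\end{claimproof}

We always have $\rho(S)\le n$, so Claim~\ref{clm:increment} can be applied at most $1/\beta$ times in succession. Starting from $W_0$, we reach a subspace $W$ of dimension at most $2k+1/\beta$ with $\rho(P\setminus W)<\eta n$. By Claim~\ref{clm:trace}, it satisfies $\rho(P\cap W)>(1/q+\eta)n$.

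By \eqref{eq:typical}, all but $O(n)$ codewords have more than $n/q>\theta_{k-1}$ points in $W$. A proper subspace of a codeword has at most $\theta_{k-1}$ points, so all of these codewords are contained in $W$. Lemma~\ref{lem:small-space} now gives $m=O(n)+O(n^2/\sqrt k)$, which contradicts \eqref{eq:large}.
\end{proof}

\section{Codes with points of large degree}\label{sec:general}

It remains to remove the assumption on the degrees. As in~\cite{CKLLT}, we use the fact that each degree is either small or close to the size of the code. This dichotomy goes back to McCarthy and Vanstone~\cite{MV}.

\begin{lemma}\label{lem:dichotomy}
In a $(k,t)$-code with $m$ codewords, every point $x$ satisfies $d(x)\le2\theta_k$ or $d(x)\ge m-2\theta_k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:variance} with $S=\{x\}$ gives $d(x)(m-d(x))\le\theta_km$. One of the two factors on the left is at least $m/2$, so the other is at most $2\theta_k$.
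\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The lower bound for $q=2$ is given by Proposition~\ref{prop:binary}. For the upper bound, let $\calC$ be a $(k,t)$-code of size $m$ that is not a sunflower. Call a point \emph{heavy} if its degree exceeds $2\theta_k$. By Lemma~\ref{lem:dichotomy}, each heavy point is missing from at most $2\theta_k$ codewords. Let $H$ be the span of the heavy points, and let $s=\dim H$.

First suppose that $s\ge t$. Let $U$ be the span of $t$ independent heavy points. All but at most $2t\theta_k$ codewords contain $U$, and any two codewords containing $U$ meet exactly in $U$. As $\calC$ is not a sunflower, some codeword $B$ does not contain $U$. For each codeword $C\supset U$, the $t$-dimensional space $B\cap C$ differs from $U$, so it has a point outside $U$. Different choices of $C$ give different points of $B$. Hence $m\le(2t+1)\theta_k$, which is smaller than the claimed bound for large $k$.

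Now suppose that $s<t$. All but at most $2s\theta_k$ codewords contain $H$, and their quotients by $H$ form a $(k-s,t-s)$-code. Each point of the quotient space is the image of a point outside $H$, which is not heavy. So this code has maximum degree at most $2\theta_k\le2\theta_{s+1}\theta_{k-s}$. Proposition~\ref{prop:bounded-degree} gives
\[
m\le2s\theta_k+(1+o_k(1))\frac{\theta_{k-s-1}^2}{\theta_{t-s}}.
\]
Finally, $\theta_{k-1}\ge q^s\theta_{k-s-1}$ and $\theta_t\le\theta_{s+1}\theta_{t-s}\le q^{2s}\theta_{t-s}$. Therefore $\theta_{k-s-1}^2/\theta_{t-s}\le\theta_{k-1}^2/\theta_t$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Apply Proposition~\ref{prop:binary} with $t=1$, and Theorem~\ref{thm:upper} with $q=2$ and $t=1$. In this case $\theta_{k-1}^2/\theta_1=(2^{k-1}-1)^2$.
\end{proof}

\section{Concluding remarks}

We have determined $S_2(k,1)$ up to a factor $1+o(1)$, and $S_2(k,t)$ up to a factor depending only on $t$. For $t=2$, our two bounds differ by a factor $4/3+o(1)$. The error term in Theorem~\ref{thm:upper} decays slowly, because Lemma~\ref{lem:small-space} saves only a factor $\sqrt k$. An exact result for large $k$ would need a finer analysis of the points that are not rich.

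\begin{question}
Is $S_2(k,t)=(1+o_k(1))4^{k-t}$ for every fixed $t\ge2$?
\end{question}

The binary construction also gives large spaces of matrices of constant rank. The codeword of the line $y=ax+b$ is the graph of the linear map
\[
\F_2\oplus F\to F\oplus(F/\F_2),\qquad(s,x)\mapsto(ax+sb,\,[ax^2+bx]),
\]
which depends $\F_2$-linearly on $(a,b)$. We thus obtain a $(2k-2)$-dimensional space of binary $(2k-3)\times k$ matrices in which every non-zero matrix has rank $k-1$. For $k\ge3$, its dimension exceeds both the number of rows and the number of columns. The case $k=3$ has the same parameters as an example of Beasley~\cite{Beasley}.

The main remaining problem concerns $q\ge3$. Proposition~\ref{prop:binary} relies on the map $x\mapsto x^2$ being linear over the ground field, which happens only for $q=2$. For larger $q$, Theorems~\ref{thm:upper} and~\ref{thm:all-q} leave a gap between the orders $kq^k$ and $q^{2k}$.

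\begin{question}
For fixed $q\ge3$, is $S_q(k,1)=q^{(1+o_k(1))k}$? Is it at least true that $S_q(k,1)=o(q^{2k})$?
\end{question}

\end{document}
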